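\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{thmA}{Theorem 3.3}
\newtheorem*{corA}{Corollary 3.4}
\newtheorem*{thmB}{Theorem 4.6}
\newtheorem*{corB}{Corollary 4.7}
\newtheorem*{thmC}{Theorem 5.1}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Relative embeddings and closed surface subgroups]{Relative Embeddings and Closed Surface Subgroups of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
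Let $\NNN$ be the class of graphs whose right-angled Artin groups have no closed hyperbolic surface subgroup. We prove that $\NNN$ is equal to its relative version $\NNN'$. Hence $\NNN$ is closed under amalgamation along complete subgraphs, as conjectured by Kim and asked by Crisp, Sageev and Sapir. We also show that the long cycles together with finitely many other graphs cannot account for all surface subgroups, even up to embeddings between right-angled Artin groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simplicial. The {\em right-angled Artin group} on a graph $\Gamma$ with vertex set $V(\Gamma)$ is
\[
A(\Gamma)=\langle V(\Gamma)\;|\;[u,v]=1\mbox{ whenever $u$ and $v$ are adjacent}\rangle .
\]
We write $\overline\Gamma$ for the complement of $\Gamma$, and $C_n$ and $P_n$ for the cycle and the path on $n$ vertices. Surfaces are compact, connected and orientable, and a surface is {\em hyperbolic} if its Euler characteristic is negative. We are concerned with the class
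\[
\NNN=\{\Gamma\;|\;\mbox{no closed hyperbolic surface group embeds into }A(\Gamma)\},
\]
which is closed under taking induced subgraphs. The following are known.
\begin{itemize}
\item For $n\ge5$, neither $C_n$~\cite{SDS} nor $\overline{C_n}$~\cite{Kim08} is in $\NNN$. So every graph in $\NNN$ is {\em weakly chordal}, that is, it has none of these as an induced subgraph.
\item Crisp, Sageev and Sapir found eight minimal graphs outside $\NNN$ which are not cycles. Together with the cycles, these determine $\NNN$ among the graphs with at most eight vertices~\cite{CSS}.
\item Chordal graphs and chordal bipartite graphs are in $\NNN$~\cite{Kim10,CSS}.
\end{itemize}
No description of the whole class seems to be known; see~\cite{Koberda} for a recent mention of the problem.

A graph $\Gamma$ is a {\em complete graph amalgamation} of $\Gamma_1$ and $\Gamma_2$ if $\Gamma=\Gamma_1\cup\Gamma_2$ and $\Gamma_1\cap\Gamma_2$ is complete or empty. Kim proposed the following.

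\begin{conj}[{\cite[Conjecture 1.1]{Kim10}}]\label{conj:kim}
A complete graph amalgamation of two graphs in $\NNN$ is in $\NNN$.
\end{conj}

The same question is~\cite[Problem 1.6]{CSS}, where it is noted to be open even if one of the two graphs is complete. Kim's approach to it uses surfaces with boundary.

\begin{defn}[\cite{Kim10}]
Let $S$ be a hyperbolic surface, possibly closed. An injective homomorphism $\pi_1(S)\to A(\Gamma)$ is a {\em relative embedding} if the image of each boundary component of $S$ is conjugate into $A(K)$, for a complete subgraph $K$ depending on the component. We denote by $\NNN'$ the class of graphs $\Gamma$ for which there is no relative embedding into $A(\Gamma)$.
\end{defn}

Thus $\NNN'\subseteq\NNN$. The main theorem of~\cite{Kim10} is the analogue of Conjecture~\ref{conj:kim} for $\NNN'$. Its proof turns a relative embedding into $A(\Gamma)$ into a closed surface subgroup of $A(\Gamma^*)$, where $\Gamma^*$ is obtained from $\Gamma$ by adding new vertices. Our main result is that no new vertex is needed.

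\begin{thmA}
Let $S$ be a hyperbolic surface with $m$ boundary components. If $\pi_1(S)$ has a relative embedding into $A(\Gamma)$, then $A(\Gamma)$ contains the fundamental group of the closed surface of Euler characteristic $2^m\chi(S)$. In particular, $\NNN'=\NNN$.
\end{thmA}

This proves Conjecture~\ref{conj:kim}.

\begin{corA}
Let $\Gamma$ be a complete graph amalgamation of $\Gamma_1$ and $\Gamma_2$. Then $\Gamma\in\NNN$ if and only if $\Gamma_1,\Gamma_2\in\NNN$.
\end{corA}

One may next hope to describe $\NNN$ by a list of obstructions. Kim gave two graphs outside $\NNN$ which contain none of the obstructions of~\cite{CSS}, but the groups on these graphs do contain the group on one of the obstructions~\cite[Example 6.3]{Kim10}. Crisp, Sageev and Sapir asked whether $A(\Gamma)$, for $\Gamma\notin\NNN$, must contain the group on a cycle of length at least five or on one of their eight graphs~\cite[Section 1]{CSS}. We show that the answer is negative for every finite list. The graph $\Lambda_m$ below is given in Definition~\ref{defn:lambda}, and has $m+3$ vertices.

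\begin{thmB}
For each $m\ge3$, the graph $\Lambda_m$ is weakly chordal and satisfies the following.
\begin{enumerate}
\item $\Lambda_m\notin\NNN$, and every proper induced subgraph of $\Lambda_m$ is in $\NNN$.
\item The least genus of a closed hyperbolic surface group in $A(\Lambda_m)$ is at least $m/2$ and at most $2m-3$.
\item The commutator subgroup of $A(\Lambda_m)$ contains no closed hyperbolic surface group.
\end{enumerate}
\end{thmB}

\begin{corB}
Let $\Gamma_1,\ldots,\Gamma_k$ be graphs outside $\NNN$. For all sufficiently large $m$, the group $A(\Lambda_m)$ contains a closed hyperbolic surface group, but contains no $A(\Gamma_j)$, and no $A(C_n)$ or $A(\overline{C_n})$ with $n\ge5$.
\end{corB}

In particular, a right-angled Artin group can contain a closed hyperbolic surface group without containing any $A(C_n)$ with $n\ge5$; see~\cite[Question 2]{CDK}.

From the other side, Kim considered the class $\FFF$ generated from complete graphs by four operations which preserve $\NNN'$, and left open whether $\FFF=\NNN'$~\cite[Section 6]{Kim10}. The definition of $\FFF$ is recalled in Section~\ref{sec:f}.

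\begin{thmC}
There is a graph with eight vertices in $\NNN'\setminus\FFF$.
\end{thmC}

We do not obtain a characterization of $\NNN$. Nor do we decide whether $\NNN$ is closed under adding a vertex with the same link as an existing one~\cite[Problem 1.7]{CSS}.

\medskip
{\bf Note.} Proving injectivity by twisting along the boundary curves and applying Baumslag's lemma is the method of~\cite[Lemma 3.10]{Kim10}. The closed surface in Theorem~\ref{thm:main} comes from the usual reflection construction~\cite{Davis}. Lemma~\ref{lem:theta} is a variant of the observation, used in~\cite{JS} and~\cite[Section 3]{Kim12}, that bijections between vertex groups induce bijections between graph products. What is new in Section~\ref{sec:main} is the use of such maps to extract arbitrarily large twists from one fixed homomorphism into $A(\Gamma)$. The graph $\Lambda_3$ is $\overline{P_6}$, and $\Lambda_3,\Lambda_4,\Lambda_5$ fall within the classification in~\cite{CSS}. The right-angled Coxeter group on $\overline{P_6}$ has no closed hyperbolic surface subgroup by~\cite{Kim12}, which is a weaker form of Theorem~\ref{thm:family}~(3) for $m=3$. Statements from~\cite{CDK,CSS,Kim10} are numbered as in the arXiv versions.

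\section{Preliminaries}\label{sec:prelim}

For $U\subseteq V(\Gamma)$, we let $A(U)$ be the subgroup of $A(\Gamma)$ generated by $U$. It is the right-angled Artin group on the subgraph induced by $U$, and killing the other generators gives a retraction $r_U\co A(\Gamma)\to A(U)$. The exponent sum of a vertex $v$ in $g\in A(\Gamma)$ is denoted by $\sigma_v(g)$.

\begin{lem}\label{lem:retract}
If $g\in A(U)$ is conjugate in $A(\Gamma)$ into $A(W)$, then $g$ is conjugate in $A(U)$ into $A(U\cap W)$.
\end{lem}

\begin{proof}
If $g=khk^{-1}$ with $h\in A(W)$, then $g=r_U(k)r_U(h)r_U(k)^{-1}$.
\end{proof}

We write $\link(a)$ for the set of neighbors of a vertex $a$. An edge $\{a,b\}$ is {\em bisimplicial} if any two distinct vertices $x\in\link(a)$ and $y\in\link(b)$ are adjacent. The graph obtained from $\Gamma$ by deleting an edge $e$, but not its endpoints, is $\Gamma\setminus\mathring e$. The {\em join} of two graphs is their disjoint union together with all edges between the two.

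\begin{thm}[{\cite[Proposition 3.2, Theorems 3.12 and 5.1]{Kim10}}]\label{thm:kim}
The class $\NNN'$ contains the complete graphs, and is closed under joins and complete graph amalgamations. If $e$ is a bisimplicial edge of $\Gamma$ and $\Gamma\setminus\mathring e\in\NNN'$, then $\Gamma\in\NNN'$.
\end{thm}

We will use Baumslag's lemma~\cite{Baumslag} in the following form.

\begin{lem}[{\cite[Lemma 3.6]{Kim10}}]\label{lem:powers}
Let $z_1,\ldots,z_k$ be non-trivial elements of a free group $F$, any two of which are equal or have no conjugate non-trivial powers. Put $z_0=z_k$. Let $h_1,\ldots,h_k\in F$ satisfy $[h_j,z_j]\ne1$ whenever $z_{j-1}=z_j$. Then $h_1z_1^{n_1}\cdots h_kz_k^{n_k}\ne1$ if all the $|n_j|$ are sufficiently large.
\end{lem}

Our references for graphs of groups are~\cite{SW,Serre}; their underlying graphs may have multiple edges. An element of the fundamental group is represented by a word $h_0e_1h_1\cdots e_kh_k$, where $e_1\cdots e_k$ is a closed edge path and the $h_j$ lie in the vertex groups along it. The word is {\em reduced} if $h_j$ is outside the edge group of $e_j$ whenever $e_{j+1}$ is the reverse of $e_j$. Every element has a reduced representative, and a reduced word with $k\ge1$ is non-trivial. Actions on trees are assumed to be without inversions.

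\begin{lem}\label{lem:tree}
Let a closed hyperbolic surface group $H$ act on a tree without a global fixed vertex.
\begin{enumerate}
\item Some edge has a non-trivial stabilizer.
\item If a vertex has a non-trivial stabilizer, then so does some edge at that vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that all the edges at a vertex $x$ have trivial stabilizers. The quotient graph of groups shows that the stabilizer $H_x$ is a free factor of $H$. Since $H$ is freely indecomposable and $H_x\ne H$, we have $H_x=1$. This proves (2). As $H$ is not free, some vertex has a non-trivial stabilizer, and (1) follows.
\end{proof}

\section{\texorpdfstring{$\NNN'$ is equal to $\NNN$}{N' is equal to N}}\label{sec:main}

The idea of the proof is as follows. After every generator is raised to its $2^m$-th power, the last $m$ binary digits of each exponent sum are unused. We use the $i$-th digit to record crossings of the $i$-th boundary curve. The next lemma allows us to reinterpret a change of this digit, afterwards, as an arbitrarily large power of that curve.

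\begin{lem}\label{lem:theta}
For each $v\in V(\Gamma)$, let $\theta_v\co\Z\to\Z$ be an arbitrary function. Then there is a map of sets $\Theta\co A(\Gamma)\to A(\Gamma)$ such that
\begin{equation}\label{eq:theta}
\Theta(gv^k)=\Theta(g)\,v^{\theta_v(\sigma_v(g)+k)-\theta_v(\sigma_v(g))}
\end{equation}
for all $g\in A(\Gamma)$, $v\in V(\Gamma)$ and $k\in\Z$.
\end{lem}

\begin{proof}
Let $\{\delta_v\}$ be the standard basis of $\Z^{V(\Gamma)}$. For each vertex $v$, define a permutation of the set $\Z^{V(\Gamma)}\times A(\Gamma)$ by
\[
(x,h)\cdot v=\left(x+\delta_v,\;h\,v^{\theta_v(x_v+1)-\theta_v(x_v)}\right).
\]
The exponent here depends only on the coordinate $x_v$, which is not changed by the permutation of any other vertex. Hence the permutations of two adjacent vertices commute, and we have a right action of $A(\Gamma)$. The first coordinate of $(0,1)\cdot g$ is $(\sigma_v(g))_v$. Define $\Theta(g)$ to be the second coordinate.
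\end{proof}

\begin{defn}\label{defn:hat}
Let $S$ be a surface with boundary components $\partial_1S,\ldots,\partial_mS$. Take a copy $S_q$ of $S$ for each $q=(q_1,\ldots,q_m)\in\{0,1\}^m$. Whenever $q$ and $q'$ differ exactly in the $i$-th coordinate, glue $S_q$ to $S_{q'}$ by the identity map of $\partial_iS$. We denote the result by $\widehat S$.
\end{defn}

The surface $\widehat S$ is closed and connected, and $\chi(\widehat S)=2^m\chi(S)$. It is oriented by reversing the orientation of $S_q$ when $\sum q_i$ is odd.

\begin{thm}\label{thm:main}
Let $S$ be a hyperbolic surface with $m$ boundary components. If $\pi_1(S)$ has a relative embedding into $A(\Gamma)$, then $A(\Gamma)$ contains the fundamental group of the closed surface of Euler characteristic $2^m\chi(S)$. In particular, $\NNN'=\NNN$.
\end{thm}

\begin{proof}
We may assume $m\ge1$, so that $F=\pi_1(S)$ is free. Let $d_i\in F$ represent $\partial_iS$. Since $S$ is hyperbolic, the centralizer of $d_i$ is $\langle d_i\rangle$, and $d_i$ and $d_j$ have no conjugate non-trivial powers for $i\ne j$. Let $\phi\co F\to A(\Gamma)$ be a relative embedding, and write
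\[
\phi(d_i)=g_iw_ig_i^{-1},\qquad w_i\in A(K_i),
\]
where $g_i\in A(\Gamma)$ and $K_i$ is a set of pairwise adjacent vertices.

The group $\pi_1(\widehat S)$ is the fundamental group of a graph of groups on the $1$-skeleton of the cube $[0,1]^m$. Each vertex group is $F$. An edge in the $i$-th direction has the group $\langle d_i\rangle$, which maps to both of its vertex groups by inclusion. We call an oriented edge in this direction {\em positive} if $q_i$ changes from $0$ to $1$ along it.

Put $n=2^m$, and let $\mu$ be the endomorphism of $A(\Gamma)$ sending each vertex $v$ to $v^n$. Define
\[
t_i=\prod_{v\in K_i}v^{2^{i-1}},\qquad \tau_i=\mu(g_i)\,t_i\,\mu(g_i)^{-1}.
\]
Both $t_i$ and $\mu(w_i)$ are in the abelian group $A(K_i)$, so $\tau_i$ commutes with $\mu\phi(d_i)$. Hence we obtain a homomorphism
\[
\psi\co\pi_1(\widehat S)\to A(\Gamma)
\]
by applying $\mu\phi$ to each vertex group, and sending each positive edge in the $i$-th direction to $\tau_i$ and its reverse to $\tau_i^{-1}$. The same rule defines $\psi$ on words along arbitrary edge paths. We will prove that $\psi$ is injective on $\pi_1(\widehat S)$.

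Let $N$ be a positive integer. Every integer is uniquely written as $kn+\sum_{i=1}^m a_i2^{i-1}$ with $k\in\Z$ and $a_i\in\{0,1\}$. For $v\in V(\Gamma)$, set
\[
\theta_v\Big(kn+\sum_{i=1}^m a_i2^{i-1}\Big)=k+N\sum_{i=1}^m a_i\,\sigma_v(w_i).
\]
Let $\Theta_N$ be the map given by Lemma~\ref{lem:theta}. We say that $g\in A(\Gamma)$ {\em lies over} $q\in\{0,1\}^m$ if
\[
\sigma_v(g)\equiv\sum_{i\,:\,v\in K_i}q_i2^{i-1}\pmod n\qquad\mbox{for every }v\in V(\Gamma).
\]
For example, $t_1^{q_1}\cdots t_m^{q_m}$ lies over $q$.

\begin{claim*}
Suppose that $g$ lies over $q$.
\begin{enumerate}
\item For $h\in A(\Gamma)$, the element $g\mu(h)$ lies over $q$, and $\Theta_N(g\mu(h))=\Theta_N(g)h$.
\item Consider the edge from $q$ to $q'$ in the $i$-th direction. Put $\epsilon=1$ if it is positive, and $\epsilon=-1$ otherwise. Then $g\tau_i^{\epsilon}$ lies over $q'$, and $\Theta_N(g\tau_i^\epsilon)=\Theta_N(g)\phi(d_i)^{\epsilon N}$.
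\end{enumerate}
\end{claim*}

We have $\theta_v(x\pm n)=\theta_v(x)\pm1$ for all $x$. So (1) follows from~\eqref{eq:theta}, by induction on the length of $h$.

For (2), let $v\in K_i$. The digit $a_i$ of $\sigma_v(g)$ is $q_i$, which is $0$ if $\epsilon=1$ and $1$ if $\epsilon=-1$. Therefore adding $\epsilon2^{i-1}$ to $\sigma_v(g)$ changes this digit and causes no carry. The value of $\theta_v$ changes by $\epsilon N\sigma_v(w_i)$. It follows that $gt_i^\epsilon$ lies over $q'$, and
\[
\Theta_N(gt_i^\epsilon)=\Theta_N(g)\prod_{v\in K_i}v^{\epsilon N\sigma_v(w_i)}=\Theta_N(g)\,w_i^{\epsilon N}.
\]
Apply this to $g\mu(g_i)$ in place of $g$, and use (1) with $h=g_i^{\pm1}$. We find that $g\tau_i^\epsilon$ lies over $q'$, and $\Theta_N(g\tau_i^\epsilon)=\Theta_N(g)g_iw_i^{\epsilon N}g_i^{-1}$. This proves the claim.

\medskip
Now let $y$ be a non-trivial element of $\pi_1(\widehat S)$. In showing that $\psi(y)\ne1$, we are free to conjugate $y$ and to move the base vertex. Part (1) of the claim implies that $\mu$ is injective, so $\psi$ is injective on the vertex groups. Hence we may assume that $y$ is a cyclically reduced word
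\[
y=h_1e_1h_2e_2\cdots h_ke_k,\qquad h_j\in F,\quad k\ge1,
\]
along a closed edge path based at some $q$. Let $i(j)$ be the direction of $e_j$, and $\epsilon_j=\pm1$ its sign; indices are taken modulo $k$. In a cube, two consecutive edges in the same direction are reverse to each other. So if $i(j-1)=i(j)$, then $h_j\notin\langle d_{i(j)}\rangle$, and thus $[h_j,d_{i(j)}]\ne1$. By Lemma~\ref{lem:powers}, we can choose $N$ such that
\[
y_N=h_1d_{i(1)}^{\epsilon_1N}h_2d_{i(2)}^{\epsilon_2N}\cdots h_kd_{i(k)}^{\epsilon_kN}
\]
is non-trivial in $F$. Note that $\psi$ does not depend on $N$. Choose $g$ lying over $q$. Applying the claim along the edge path, we obtain
\[
\Theta_N(g\,\psi(y))=\Theta_N(g)\,\phi(y_N)\ne\Theta_N(g).
\]
Therefore $\psi(y)\ne1$, and $\psi$ is injective.

We have shown that $\Gamma\notin\NNN'$ implies $\Gamma\notin\NNN$. The converse holds by definition.
\end{proof}

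\begin{cor}\label{cor:amalgam}
Let $\Gamma$ be a complete graph amalgamation of $\Gamma_1$ and $\Gamma_2$. Then $\Gamma\in\NNN$ if and only if $\Gamma_1,\Gamma_2\in\NNN$.
\end{cor}

\begin{proof}
The graphs $\Gamma_1$ and $\Gamma_2$ are induced subgraphs of $\Gamma$, which gives one direction. The other follows from Theorems~\ref{thm:kim} and~\ref{thm:main}.
\end{proof}

In particular, adding a vertex whose link is complete never creates a closed hyperbolic surface subgroup where there was none. From now on, we apply Theorem~\ref{thm:kim} to $\NNN$ without further comment.

\section{Infinitely Many Forbidden Graphs}\label{sec:family}

In this section, we fix an integer $m\ge3$.

\begin{defn}\label{defn:lambda}
The graph $\Lambda_m$ has the vertices $u_0,u_1,b_0,b_1,\ldots,b_m$, where the subscript of $u$ is always read modulo $2$. Its edges are (Figure~\ref{fig:lambda})
\begin{enumerate}
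\item $\{b_i,b_{i+1}\}$ for $0\le i\le m-1$,
\item $\{b_i,u_{i+1}\}$ for $0\le i\le m$,
\item $\{u_0,u_1\}$, $\{b_0,u_0\}$ and $\{b_m,u_m\}$.
\end{enumerate}
\end{defn}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (u0) at (3,1.3);
\coordinate (u1) at (3,-1.3);
\foreach \i in {0,...,5} {\coordinate (b\i) at (1.2*\i,0); \fill (b\i) circle (1.6pt);}
\fill (u0) circle (1.6pt);
\fill (u1) circle (1.6pt);
\draw (b0)--(b5);
\draw (u0)--(u1);
\foreach \i in {0,1,3,5} {\draw (u0)--(b\i);}
\foreach \i in {0,2,4,5} {\draw (u1)--(b\i);}
\node[above] at (u0) {$\scriptstyle u_0$};
\node[below] at (u1) {$\scriptstyle u_1$};
\node[left] at (b0) {$\scriptstyle b_0$};
\node[below] at (b1) {$\scriptstyle b_1$};
\node[above] at (b2) {$\scriptstyle b_2$};
\node[below] at (b3) {$\scriptstyle b_3$};
\node[above] at (b4) {$\scriptstyle b_4$};
\node[right] at (b5) {$\scriptstyle b_5$};
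\end{tikzpicture}
\caption{The graph $\Lambda_5$.\label{fig:lambda}}
\end{figure}

Put $B_i=\{u_0,u_1,b_i,b_{i+1}\}$ and $Z_i=\{u_0,u_1,b_i\}$. Then
\begin{equation}\label{eq:split}
A(\Lambda_m)=A(B_0)*_{A(Z_1)}A(B_1)*_{A(Z_2)}\cdots*_{A(Z_{m-1})}A(B_{m-1}).
\end{equation}
For $1\le i\le m-1$, the group $F_i=\langle u_i,b_i\rangle$ is free of rank two, and $A(Z_i)=F_i\times\langle u_{i+1}\rangle$. The vertex groups in~\eqref{eq:split} are $A(B_i)=F_i\times F_{i+1}$ for $1\le i\le m-2$, together with
\[
A(B_0)=\langle b_0\rangle\times A(Z_1),\qquad A(B_{m-1})=A(Z_{m-1})\times\langle b_m\rangle .
\]

\begin{lem}\label{lem:proper}
Every proper induced subgraph of $\Lambda_m$ is in $\NNN$.
\end{lem}

\begin{proof}
For $-1\le k\le m-1$, let $L_k$ be the subgraph induced by $u_0$, $u_1$ and the vertices $b_i$ with $i\le k$. We first show $L_k\in\NNN$ by induction. The graphs $L_{-1}$ and $L_0$ are complete, and $L_1$ consists of two triangles sharing an edge. For $k\ge2$, the links in $L_k$ of the last two vertices are
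\[
\link(b_k)=\{b_{k-1},u_{k+1}\},\qquad\link(b_{k-1})=\{b_{k-2},b_k,u_k\}.
\]
Each vertex of the first set is adjacent to each vertex of the second, so $\{b_{k-1},b_k\}$ is bisimplicial. Deleting this edge leaves $L_{k-1}$ with the edge $\{u_{k+1},b_k\}$ attached at $u_{k+1}$. By Theorem~\ref{thm:kim}, $L_k\in\NNN$.

It suffices to consider the deletion of one vertex from $\Lambda_m$. The map $b_i\mapsto b_{m-i}$, $u_i\mapsto u_{m-i}$ is an automorphism of $\Lambda_m$. So deleting $b_j$ leaves an amalgamation of $L_{j-1}$ and a copy of $L_{m-j-1}$ along the edge $\{u_0,u_1\}$. If we delete $u_0$ or $u_1$, then the other one is adjacent to $b_0$, to $b_m$, and to at least one of any two consecutive $b_i$. The remaining graph is therefore built from triangles and squares by amalgamations along edges. A square is a join of two discrete graphs, so Theorem~\ref{thm:kim} applies in each case.
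\end{proof}

\begin{lem}\label{lem:exists}
$A(\Lambda_m)$ contains the fundamental group of the closed surface of genus $2m-3$.
\end{lem}

\begin{proof}
For $1\le i\le m-1$, put $x_i=b_i^2$ and $y_i=b_iu_ib_i^{-1}$. Then $u_i,x_i,y_i$ is a free basis of an index two subgroup of $F_i$. Let
\[
c_i=u_i[x_i,y_i]\,u_{i+1}\in A(Z_i).
\]
For $1\le i\le m-2$, put $p_i=y_ix_{i+1}$ and $q_i=x_iy_{i+1}$. In the coordinates $A(B_i)=F_i\times F_{i+1}$, we have
\begin{align*}
c_i&=(u_i[x_i,y_i],\,u_{i+1}),& p_i&=(y_i,\,x_{i+1}),\\
c_{i+1}&=(u_i,\,u_{i+1}[x_{i+1},y_{i+1}]),& q_i&=(x_i,\,y_{i+1}).
\end{align*}
Hence $c_{i+1}=c_i[p_i,q_i]$. Define $H_i=\langle c_i,p_i,q_i\rangle=\langle c_{i+1},p_i,q_i\rangle$.

The projection to $F_{i+1}$ sends $c_i,p_i,q_i$ to $u_{i+1},x_{i+1},y_{i+1}$. So it is injective on $H_i$, and $H_i$ is free on $c_i,p_i,q_i$. In other words, $H_i$ is the fundamental group of a torus with two boundary components, represented by $c_i$ and $c_{i+1}$. The same projection sends $A(Z_i)$ onto $\langle u_{i+1}\rangle$, which gives
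\[
H_i\cap A(Z_i)=\langle c_i\rangle .
\]
The projection to $F_i$ sends $c_{i+1},p_i,q_i$ to $u_i,y_i,x_i$, and $A(Z_{i+1})$ onto $\langle u_i\rangle$. So we also have
\[
H_i\cap A(Z_{i+1})=\langle c_{i+1}\rangle .
\]
Finally, let $H_0=\langle b_0,c_1\rangle$ and $H_{m-1}=\langle c_{m-1},b_m\rangle$. These are free abelian of rank two, and they meet $A(Z_1)$ and $A(Z_{m-1})$ in $\langle c_1\rangle$ and $\langle c_{m-1}\rangle$, respectively.

By these intersection formulas, a reduced word in the graph of groups
\[
G=H_0*_{\langle c_1\rangle}H_1*_{\langle c_2\rangle}\cdots*_{\langle c_{m-1}\rangle}H_{m-1}
\]
remains reduced in~\eqref{eq:split}. Thus $G$ embeds into $A(\Lambda_m)$. The amalgam of $H_1,\ldots,H_{m-2}$ is $\pi_1(\Sigma)$, where $\Sigma$ has genus $m-2$ and two boundary components $c_1$ and $c_{m-1}$. So
\[
G=\langle\pi_1(\Sigma),b_0,b_m\;|\;[b_0,c_1]=[b_m,c_{m-1}]=1\rangle .
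\]
The double $D(\Sigma)$ of $\Sigma$ has genus $2m-3$. Its fundamental group is a graph of groups with two vertex groups $\pi_1(\Sigma)$ and two edge groups $\langle c_1\rangle$ and $\langle c_{m-1}\rangle$. Map both vertex groups identically into $G$, and send the two edges, oriented from the first vertex to the second, to $b_0$ and $b_m$. Reduced words are sent to reduced words, so $\pi_1(D(\Sigma))$ embeds into $G$.
\end{proof}

\begin{lem}\label{lem:genus}
If $S$ is a closed hyperbolic surface and $\pi_1(S)$ embeds into $A(\Lambda_m)$, then $-\chi(S)\ge m-2$.
\end{lem}

\begin{proof}
Realize~\eqref{eq:split} by a graph of aspherical spaces $Y$, with vertex spaces $Y_0,\ldots,Y_{m-1}$ and edge cylinders $E_j\times[-1,1]$, where $\pi_1(E_j)=A(Z_j)$. Realize the embedding by a map $f\co S\to Y$ transverse to each $E_j\times\{0\}$. The preimage of $E_j\times\{0\}$ is a finite union of simple closed curves, which we call {\em $j$-curves}. Since the spaces are aspherical and $E_j$ is $\pi_1$-injective, null-homotopic curves can be removed by a homotopy of $f$. The remaining curves cut $S$ into $\pi_1$-injective pieces of non-positive Euler characteristic. A {\em $j$-piece} is one which maps to the part of $Y$ containing $Y_j$. Its boundary consists of $j$-curves and $(j+1)$-curves.

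It is enough to find a hyperbolic $i$-piece for each $1\le i\le m-2$. Suppose that for one such $i$, all the $i$-pieces are annuli; there may be none. Call an $i$-piece {\em crossing} if it is bounded by an $i$-curve and an $(i+1)$-curve. By Lemma~\ref{lem:retract}, the image of its core is conjugate in $A(B_i)$ into $A(Z_i\cap Z_{i+1})=\langle u_0,u_1\rangle$.

Remove the interiors of the crossing pieces from $S$. This does not change the Euler characteristic, so some remaining component $S'$ is hyperbolic. No piece of $S'$ is bounded both by a curve of index at most $i$ and by a curve of index at least $i+1$. Since $S'$ is connected, either all its pieces have index at most $i$, or all have index at least $i$. Hence $f$ induces a relative embedding of $\pi_1(S')$ into
\[
A(B_0\cup\cdots\cup B_i)\qquad\mbox{or}\qquad A(B_i\cup\cdots\cup B_{m-1}).
\]
The first set omits $b_m$, and the second omits $b_0$. As $\NNN=\NNN'$, this contradicts Lemma~\ref{lem:proper}.
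\end{proof}

\begin{lem}\label{lem:commutator}
The commutator subgroup of $A(\Lambda_m)$ contains no closed hyperbolic surface group.
\end{lem}

\begin{proof}
Suppose that $H$ is such a subgroup. Every exponent sum vanishes on $H$ and on its conjugates. Put $V=V(\Lambda_m)$ and $J=B_0\cup B_1$, and consider the splittings
\[
A(\Lambda_m)=A(B_0)*_{A(Z_1)}A(V\setminus\{b_0\})=A(J)*_{A(Z_2)}A(V\setminus\{b_0,b_1\}).
\]
By Lemma~\ref{lem:proper}, $H$ fixes no vertex in either Bass--Serre tree.

Apply Lemma~\ref{lem:tree}~(1) to the first tree. After conjugating $H$, we find a non-trivial $h\in H\cap A(Z_1)$. Since $A(Z_1)=F_1\times\langle u_0\rangle$ and $\sigma_{u_0}(h)=0$, we have $h\in F_1$.

In the second tree, $h$ fixes the vertex $A(J)$. By Lemma~\ref{lem:tree}~(2), there is a non-trivial $h'\in H\cap gA(Z_2)g^{-1}$ for some $g\in A(J)$. Since $A(Z_2)=F_2\times\langle u_1\rangle$ and $\sigma_{u_1}(h')=0$, we have $h'\in gF_2g^{-1}$. Now
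\[
A(J)=F_1\times A(\{b_0,u_0,b_2\}),
\]
and the second factor contains $gF_2g^{-1}$. So $h$ and $h'$ generate a copy of $\Z^2$ in $H$, which is impossible.
\end{proof}

\begin{thm}\label{thm:family}
For each $m\ge3$, the graph $\Lambda_m$ is weakly chordal and satisfies the following.
\begin{enumerate}
\item $\Lambda_m\notin\NNN$, and every proper induced subgraph of $\Lambda_m$ is in $\NNN$.
\item The least genus of a closed hyperbolic surface group in $A(\Lambda_m)$ is at least $m/2$ and at most $2m-3$.
\item The commutator subgroup of $A(\Lambda_m)$ contains no closed hyperbolic surface group.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1)--(3) follow from Lemmas~\ref{lem:proper}--\ref{lem:commutator}. By (1), no proper induced subgraph of $\Lambda_m$ is $C_n$ or $\overline{C_n}$ with $n\ge5$. Neither is $\Lambda_m$ itself, because $b_1$ has degree three while $u_0$ has degree at least four.
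\end{proof}

\begin{cor}\label{cor:nolist}
Let $\Gamma_1,\ldots,\Gamma_k$ be graphs outside $\NNN$. For all sufficiently large $m$, the group $A(\Lambda_m)$ contains a closed hyperbolic surface group, but contains no $A(\Gamma_j)$, and no $A(C_n)$ or $A(\overline{C_n})$ with $n\ge5$.
\end{cor}

\begin{proof}
Choose $g$ such that each $A(\Gamma_j)$ contains a closed hyperbolic surface group of genus at most $g$. If $m>2g$, then Theorem~\ref{thm:family}~(2) shows that no $A(\Gamma_j)$ embeds into $A(\Lambda_m)$. For $n\ge5$, the commutator subgroup of $A(C_n)$ contains a closed hyperbolic surface group~\cite{SDS}, and $A(\overline{C_n})$ contains $A(C_5)$~\cite{Kim08}. So these groups are excluded, for every $m$, by Theorem~\ref{thm:family}~(3).
\end{proof}

\section{\texorpdfstring{$\FFF$ and $\NNN$}{F and N}}\label{sec:f}

Call a non-empty set $B\subseteq V(\Gamma)$ {\em anticonnected} if it induces a connected subgraph of $\overline\Gamma$. The {\em co-contraction} of such a set replaces $B$ by a single vertex, adjacent to the common neighbors of all the vertices of $B$~\cite{Kim08}. The class $\FFF$ is generated from the complete graphs by joins, complete graph amalgamations, co-contractions, and passing from $\Gamma\setminus\mathring e$ to $\Gamma$ for a bisimplicial edge $e$ of $\Gamma$. Kim proved that $\FFF\subseteq\NNN'$~\cite[Corollary 6.2]{Kim10}.

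Let $V_1,V_2,V_3,V_4$ be disjoint sets with two elements each. We define a graph $\Delta$ on their union. Each vertex of $V_i$ is adjacent to each vertex of $V_{i+1}$ for $i=1,2,3$, and the only other edges are $V_1$ and $V_4$ themselves. We note three properties of $\Delta$.
\begin{enumerate}
\item[(a)] The complement $\overline\Delta$ is connected.
\item[(b)] Deleting a complete subgraph from $\Delta$ leaves a connected graph with at least two vertices. Indeed, a vertex of $V_2$ and a vertex of $V_3$ remain. These two are adjacent, and every other vertex is adjacent to one of them.
\item[(c)] No edge of $\Delta$ is bisimplicial. Up to symmetry, there are three cases. For the edge $V_1$, the two vertices of $V_2$ violate the condition. For an edge between $V_1$ and $V_2$, use the other vertex of $V_1$ and a vertex of $V_3$. For an edge between $V_2$ and $V_3$, use a vertex of $V_1$ and a vertex of $V_4$.
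\end{enumerate}

\begin{thm}\label{thm:f}
There is a graph with eight vertices in $\NNN'\setminus\FFF$.
\end{thm}

\begin{proof}
We first show that $\Delta\in\NNN$, so that $\Delta\in\NNN'$ by Theorem~\ref{thm:main}. Although $\Delta$ is in the range of the computer-assisted classification in~\cite{CSS}, the argument of Lemma~\ref{lem:commutator} gives a direct proof. We have
\begin{align*}
A(\Delta)&=A(V_1\cup V_2)*_{A(V_2)}A(V_2\cup V_3\cup V_4)\\
&=A(V_1\cup V_2\cup V_3)*_{A(V_3)}A(V_3\cup V_4).
\end{align*}
Each of the four vertex groups is defined on a join of two disjoint unions of complete graphs, and such a graph is in $\NNN$. So a closed hyperbolic surface group $H\le A(\Delta)$ would fix no vertex in either Bass--Serre tree. By Lemma~\ref{lem:tree}~(1), we may conjugate $H$ so that it contains a non-trivial $h\in A(V_2)$. By Lemma~\ref{lem:tree}~(2), it also contains a non-trivial $h'\in gA(V_3)g^{-1}$ for some $g$ in
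\[
A(V_1\cup V_2\cup V_3)=A(V_2)\times A(V_1\cup V_3).
\]
Then $h$ and $h'$ lie in different direct factors and generate $\Z^2$, a contradiction.

It remains to prove $\Delta\notin\FFF$. A {\em model} in a graph $\Gamma$ will mean a family of disjoint anticonnected sets $W_x\subseteq V(\Gamma)$, indexed by $x\in V(\Delta)$, with the following property: distinct $x$ and $y$ are adjacent in $\Delta$ if and only if every vertex of $W_x$ is adjacent to every vertex of $W_y$. The graph $\Delta$ has a model, and a complete graph has none. So it suffices to show that if $\Gamma$ is obtained by one of the four operations and has a model, then one of the graphs from which it is obtained has a model.

{\em Case 1. $\Gamma$ is a join.}

By (a), the union of the sets $W_x$ is anticonnected. Hence it lies in one factor of the join.

{\em Case 2. $\Gamma$ is an amalgamation of $\Gamma_1$ and $\Gamma_2$ along a complete graph $K$.}

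For $j=1,2$, let $D_j$ be the set of $x$ such that $W_x$ meets $V(\Gamma_j)\setminus V(K)$. The other vertices $x$ satisfy $W_x\subseteq V(K)$, and so they span a complete subgraph of $\Delta$. By (b), $D_1\cup D_2$ spans a connected graph with at least two vertices. No vertex of $D_1$ is adjacent to a vertex of $D_2$. A vertex of $D_1\cap D_2$ would thus be isolated in this graph, so $D_1$ and $D_2$ are disjoint. By connectedness one of them is empty, and the model lies in $\Gamma_1$ or $\Gamma_2$.

{\em Case 3. $\Gamma$ is obtained from $\Gamma'$ by co-contracting a set $B$.}

Replace the new vertex by $B$ in the set $W_x$ containing it, if there is one. This gives a model in $\Gamma'$.

{\em Case 4. $\Gamma$ is obtained by adding a bisimplicial edge $e=\{a,b\}$.}

The same sets form a model in $\Gamma\setminus\mathring e$, unless $a\in W_x$ and $b\in W_y$ for some edge $\{x,y\}$ of $\Delta$. Suppose that this happens, and take distinct vertices $x'\in\link(x)$ and $y'\in\link(y)$. Then $W_{x'}\subseteq\link(a)$ and $W_{y'}\subseteq\link(b)$. Since these two sets are disjoint and $e$ is bisimplicial, $x'$ is adjacent to $y'$. So $\{x,y\}$ is bisimplicial in $\Delta$, contrary to (c).
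\end{proof}

\end{document}
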